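\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\DS}{\mathcal{DS}(s,s_0)}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of the minimax optimality of LASSO and SLOPE under double sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Zhang and Yin showed that sparse group Lasso and sparse group Slope attain the minimax rate for double sparse regression under a normalization condition and a restricted eigenvalue condition. This paper gives a short proof of their result. We rank all within-group subsets of one fixed size by the noise they carry. One application of Markov's inequality then controls every rank, and the two parts of the penalty are read off from the same ranking. The Lasso bound is obtained with its original constants. The Slope bound is obtained with a factor of at most $2/\sqrt3$, which the original proof sets to one and which cannot be dropped in general. We also prove the matching lower bound without packing sets.
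\end{abstract}

\noindent\textit{Key words}: double sparsity, sparse group Lasso, Slope, minimax optimality.

\section{Introduction}

A regression vector with grouped coordinates is called double sparse when few groups are active and these groups contain few nonzero entries. Sparse group Lasso \cite{simon} exploits this structure by adding an $\ell_1$ penalty to a group penalty. Replacing both penalties by the sorted versions used in Slope \cite{bogdan} gives sparse group Slope \cite{feser,LZY}.

With $m$ groups of size $d$, at most $s$ active groups and at most $ss_0$ nonzero entries, the minimax squared error has order
\begin{equation}\label{rate}
\frac{\sigma^2}{n}\Big(s\log\frac{em}{s}+ss_0\log\frac{ed}{s_0}\Big).
\end{equation}
Cai, Zhang and Zhou \cite{cai} proved the lower bound and showed that sparse group Lasso attains it up to a logarithmic term. The exact rate is reached in \cite{zhang} by another estimator, under a condition of restricted isometry type. Li, Zhang and Yin \cite{LZY} proved that both convex estimators attain \eqref{rate} under a within-group normalization and a restricted eigenvalue (RE) condition. As far as we know, theirs is the only earlier proof of this result.

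That proof follows the plan of Bellec, Lecu\'e and Tsybakov \cite{BLT} for ordinary sparsity. The noise is bounded by a sorted norm with probability $1/2$, Gaussian concentration raises the probability, and a deterministic argument concludes. Under double sparsity the difficulty is in the first step. In \cite[Lemmas 1, 2 and Theorem 1]{LZY} it takes tail bounds for two families of supports, a covering argument linking them, a monotonicity argument, two dyadic peelings, and a greedy partition across groups analysed by induction. We keep the plan of \cite{BLT} and remove all of these constructions.

Our tools are familiar. Exponential moments are used to bound Gaussian order statistics in \cite{BLT}. The $\chi^2$ moment bound for within-group subsets, and the separate treatment of the $s_0$ largest noise entries of each group, appear in \cite{LZY}. Bounding a sorted block by its predecessor is a device from compressed sensing \cite{CRT}, and Rao et al.\ \cite{rao} use a block decomposition to bound the Gaussian width of a sparse group constraint set. The new step is to label each block by its rank among \emph{all} within-group subsets of size $s_0$. Different blocks have different ranks, and no other comparison between groups is needed.

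\subsection{Our contributions}
\begin{itemize}
\item We derive the stochastic bound of \cite[Theorems 1 and 2]{LZY}, with a smaller constant, from one expectation and one elementary lemma. Apart from elementary facts, the only result used without proof is the Gaussian isoperimetric inequality, on which \cite{BLT,LZY} also rely.
\item We obtain the main upper bounds \cite[Theorems 3 and 4]{LZY} as two cases of one theorem. We keep track of a constant that is suppressed in \cite{LZY}, and show that it is unnecessary for Lasso but necessary for Slope.
\item We prove the lower bound \cite[Theorem 5]{LZY} with a better constant, assuming only a bound on the column norms.
\end{itemize}

\section{Statement of the problem}

\subsection{Model description}
We observe $y=X\beta^*+\xi$, with a fixed design $X\in\R^{n\times p}$ and noise $\xi\sim\mathcal N(0,\sigma^2I_n)$. The set $[p]=\{1,\dots,p\}$ is partitioned into groups $G_1,\dots,G_m$ of size $d$. Fix $s\in[m]$ and $s_0\in[d]$. The class $\DS$ consists of the vectors with at most $s$ nonzero groups and at most $ss_0$ nonzero coordinates.

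A \emph{weight sequence} is a sequence $w_1\ge\dots\ge w_m>0$, extended by $w_j=w_m$ for $j>m$. For $u\in\R^p$, let $u_{i^*}$ be the $i$-th largest of $|u_1|,\dots,|u_p|$, and let $\|u_{G_{j^*}}\|_2$ be the $j$-th largest group norm. Set
\begin{equation}\label{norm}
\|u\|_w=\sum_{i=1}^p w_{\lceil i/s_0\rceil}u_{i^*}+\sqrt{s_0}\sum_{j=1}^m w_j\|u_{G_{j^*}}\|_2 .
\end{equation}
By the rearrangement inequality, each sum is the maximum over all ways of assigning its weights. Hence \eqref{norm} is a norm. Writing $\|v\|_n^2=\|v\|_2^2/n$, we study any minimizer
\begin{equation}\label{est}
\hat\beta\in\arg\min_{\beta\in\R^p}\ \|y-X\beta\|_n^2+2\|\beta\|_w .
\end{equation}
Constant weights give sparse group Lasso, and decreasing weights give sparse group Slope.

\subsection{Notation and preliminaries}
We write $a\vee b=\max(a,b)$ and $\|u\|_{1,2}=\sum_j\|u_{G_j}\|_2$. The reference weight sequence $\lambda$ and the envelope $N$ are those of \cite{LZY}:
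\[
\lambda_j=\sigma\sqrt{\log\frac{2ed}{s_0}+\frac{2}{s_0}\log\frac{4em}{j}}\quad(j\in[m]),
\qquad N(u)=\frac{\|u\|_\lambda}{\sqrt n}.
\]
We also put
\[
\Lambda_w=\Big(s_0\sum_{j=1}^s w_j^2\Big)^{1/2},\qquad
\rho=\frac{\Lambda_\lambda}{\sqrt{ss_0}\,\lambda_s},\qquad
R=\frac{ss_0\lambda_s^2}{\sigma^2}=ss_0\log\frac{2ed}{s_0}+2s\log\frac{4em}{s}.
\]
Since $s!\ge(s/e)^s$ and $R\ge s\{\log(2e)+2\log(4e)\}\ge6s$,
\begin{equation}\label{rho}
1\le\rho^2=1+\frac2R\sum_{j=1}^s\log\frac sj\le1+\frac{2s}{R}\le\frac43 .
\end{equation}

Section \ref{sec:noise} bounds the noise. Sections \ref{sec:lasso} and \ref{sec:slope} treat the two estimators, and Section \ref{sec:lower} gives the lower bound. A discussion follows in Section \ref{sec:disc}, and the proofs are in the appendix.

\section{Bound on the stochastic errors}\label{sec:noise}

Let $\cS$ be the family of sets $S\subseteq[p]$ that have $s_0$ elements and lie inside one group. Then $|\cS|=m\binom d{s_0}\le m(ed/s_0)^{s_0}$. We write $X_S$ for the submatrix with columns in $S$.

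\begin{condition}[Sparse group normalization \cite{LZY}]\label{sgn}
$\|X_S\|_{op}\le\sqrt n$ for every $S\in\cS$.
\end{condition}

The next lemma is deterministic and is the core of the paper. It shows that a single scalar inequality controls the noise in every direction.

\begin{lemma}\label{key}
Suppose that $\phi\in\R^p$ satisfies
\begin{equation}\label{sum}
\sum_{S\in\cS}\exp\Big(\frac{3\|\phi_S\|_2^2}{8\sigma^2}\Big)\le2m\Big(\frac{2ed}{s_0}\Big)^{s_0}.
\end{equation}
Then $|\phi^Tu|\le\sqrt{8/3}\,\|u\|_\lambda$ for all $u\in\R^p$.
\end{lemma}

For $\phi=X^T\xi/\sqrt n$, the right side of \eqref{sum} is at least twice the mean of the left side. This leads to the stochastic bound.

\begin{theorem}\label{noise}
Assume Condition \ref{sgn}. With probability at least $1/2$, we have $|\xi^TXu|/n\le\sqrt{8/3}\,N(u)$ for all $u\in\R^p$. For every $\delta_0\in(0,1)$, with probability at least $1-\delta_0/2$,
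\begin{equation}\label{event}
\frac1n\xi^TXu\le\sqrt{\frac83}\,N(u)+\sigma\sqrt{\frac{2\log(1/\delta_0)}{n}}\,\|Xu\|_n
\qquad\text{for all }u\in\R^p .
\end{equation}
\end{theorem}

Since $\sqrt{8/3}<4$, this implies the bounds in terms of $N$ in \cite[Theorems 1 and 2]{LZY}.

\section{Main results for sparse group Lasso}\label{sec:lasso}

We begin with general weights, so that the work also covers Slope. Define a head term and a tail term by
\[
H_w(u)=2\Lambda_w\|u\|_2,\qquad
T_w(u)=\sum_{i>ss_0}w_{\lceil i/s_0\rceil}u_{i^*}+\sqrt{s_0}\sum_{j>s}w_j\|u_{G_{j^*}}\|_2 .
\]
The following property of sorted norms is standard \cite{BLT,LZY}. We include its proof.

\begin{lemma}\label{split}
For every weight sequence $w$, every $u\in\R^p$ and every $\beta\in\DS$,
\[
\|u\|_w\le H_w(u)+T_w(u),\qquad \|\beta\|_w-\|\beta+u\|_w\le H_w(u)-T_w(u).
\]
\end{lemma}

\begin{condition}[Restricted eigenvalue with weights $w$ and constant $c_0$]\label{re}
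\[
\theta_w(c_0):=\min\Big\{\frac{\|Xu\|_n}{\|u\|_2}:\ u\ne0,\ \|u\|_w\le(2+c_0)\Lambda_w\|u\|_2\Big\}>0 .
\]
\end{condition}

Rescaling $w$ does not change this condition. For constant weights the cone is given by $\|u\|_1+\sqrt{s_0}\|u\|_{1,2}\le(2+c_0)\sqrt{ss_0}\|u\|_2$, which is the SSGRE condition of \cite{LZY}. For $w$ proportional to $\lambda$ it is their WSGRE condition.

\begin{theorem}\label{general}
Let $\gamma,\delta_0\in(0,1)$, $A\ge7\sqrt2/3$ and $\mu=A/(\gamma\sqrt n)$. Let $w$ be a weight sequence with $w_j\ge\mu\lambda_{j\vee s}$ for all $j$. Assume that $\beta^*\in\DS$, that Condition \ref{sgn} holds, and that $\theta=\theta_w\big(\frac{2(1+\gamma)}{1-\gamma}\big)>0$. Then, with probability at least $1-\delta_0/2$, the estimator \eqref{est} satisfies
\[
\|\hat\beta-\beta^*\|_2\le(1+\gamma)\max\Big\{\frac{2\Lambda_w}{\theta^2},\ \frac{\mu^2\sigma^2\log(1/\delta_0)}{2\Lambda_w}\Big\}.
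\]
\end{theorem}

The tuning of \cite{LZY} corresponds to $A=4+\sqrt2$. For Lasso it is
\[
\lambda^{\#}=\frac{(4+\sqrt2)\lambda_s}{\gamma\sqrt n}.
\]

\begin{theorem}\label{lasso}
Let $\gamma,\delta_0\in(0,1)$ and $\beta^*\in\DS$. Assume Condition \ref{sgn}, and let the SSGRE condition hold at $c_0=\frac{2(1+\gamma)}{1-\gamma}$ with value $\theta$. Let $\hat\beta$ be the sparse group Lasso estimator with penalty $2\lambda^{\#}(\|\beta\|_1+\sqrt{s_0}\|\beta\|_{1,2})$. Then, with probability at least $1-\delta_0/2$,
\[
\|\hat\beta-\beta^*\|_2\le(1+\gamma)\sqrt{ss_0}\,\lambda^{\#}\max\Big\{\frac{2}{\theta^2},\ \frac{\log(1/\delta_0)}{2R}\Big\}.
\]
\end{theorem}

In the notation of \cite{LZY} we have $R=ss_0\log(1/\delta(\lambda^{\#}))$. So this is the bound of their Theorem 3, with the same tuning, cone, probability and constants.

\section{Main results for sparse group Slope}\label{sec:slope}

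The Slope weights of \cite{LZY} are $w_j=(4+\sqrt2)\lambda_j/(\gamma\sqrt n)$. They do not depend on $s$.

\begin{theorem}\label{slope}
Let $\gamma,\delta_0\in(0,1)$ and $\beta^*\in\DS$. Assume Condition \ref{sgn}, and let the WSGRE condition hold at $c_0=\frac{2(1+\gamma)}{1-\gamma}$ with value $\theta$. Let $\hat\beta$ be the estimator \eqref{est} with the Slope weights. Then, with probability at least $1-\delta_0/2$,
\begin{equation}\label{slopebound}
\|\hat\beta-\beta^*\|_2\le(1+\gamma)\sqrt{ss_0}\,\lambda^{\#}\max\Big\{\frac{2\rho}{\theta^2},\ \frac{\log(1/\delta_0)}{2R}\Big\},
\end{equation}
where $\rho\le2/\sqrt3$. If $\gamma\ge0.53$, then $\rho$ may be replaced by $1$.
\end{theorem}

\begin{remark}[The factor $\rho$ is needed]\label{counter}
Theorem 4 of \cite{LZY} displays \eqref{slopebound} without $\rho$. The factor does arise in their argument, as a constant $C\in(1,2)$ that is then set to $1$. Without it the bound is false for small $\gamma$.

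To see this, take $n=m=s=2$, $d=s_0=1$ and $X=\sqrt2I_2$. Condition \ref{sgn} holds, $\theta=1$ and $\rho>1$. The objective in \eqref{est} is the strictly convex function $\|y/\sqrt2-\beta\|_2^2+4(w_1\beta_{1^*}+w_2\beta_{2^*})$. Let $\beta^*=(2t,t)$. With probability tending to one as $t\to\infty$, the point $y/\sqrt2-2(w_1,w_2)$ lies in $\{\beta_1>\beta_2>0\}$. It is then stationary and so equals $\hat\beta$, which gives
\[
\|\hat\beta-\beta^*\|_2\ge2\sqrt2\,\rho\lambda^{\#}-\|\xi\|_n .
\]
For $\delta_0=1/2$, the bound without $\rho$ equals $2\sqrt2(1+\gamma)\lambda^{\#}$. Since $\lambda^{\#}\to\infty$ as $\gamma\to0$, taking $\gamma$ small and then $t$ large makes it fail with probability arbitrarily close to one.
\end{remark}

\begin{remark}
Theorems 3 and 4 of \cite{LZY} are phrased through an intermediate statement: with probability at least $1/2$, $|\xi^TXu|/n\le4N(u)$ for all $u$. That paper deduces the statement from Condition \ref{sgn}, and we start from Condition \ref{sgn} because this deduction is the hard part. If only the intermediate statement is assumed, our proofs apply with $4$ in place of $\sqrt{8/3}$. The bound \eqref{slopebound} is then unchanged, because \eqref{compare} below holds without $\rho$ for the Slope weights. Theorem \ref{lasso} then holds with $4\rho+\sqrt2$ in place of $4+\sqrt2$, where $\rho$ is again the suppressed constant.
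\end{remark}

\section{Minimax lower bound}\label{sec:lower}

Each term of \eqref{rate} is the cost of an ordinary sparse problem contained in $\DS$. It is therefore enough to bound the two terms separately. We use the classical prior with one spike in each of several independent blocks; see \cite{johnstone,su}. For ordinary sparsity and general designs, a lower bound is given in \cite[Section 7]{BLT}.

\begin{theorem}\label{lower}
Let $\vartheta>0$, and suppose that every column of $X$ has Euclidean norm at most $\vartheta\sqrt n$. Then
\[
\inf_{\hat\beta}\sup_{\beta^*\in\DS}\E\|\hat\beta-\beta^*\|_2^2\ge
\frac{\sigma^2}{128\,n\vartheta^2}\Big(s\log\frac{em}{s}+ss_0\log\frac{ed}{s_0}\Big).
\]
\end{theorem}

The choice $\vartheta=\max_{S\in\cS}\|X_S\|_{op}/\sqrt n$ is allowed. It gives \cite[Theorem 5]{LZY}, with $128$ in place of $256$.

\begin{remark}
The bounds of Theorems \ref{lasso} and \ref{slope} have the form $a\vee b\log(1/\delta_0)$, and the estimators do not depend on $\delta_0$. Hence $\Pb(\|\hat\beta-\beta^*\|_2>t)\le\frac12e^{-t/b}$ for $t\ge a$. Integration gives $\E\|\hat\beta-\beta^*\|_2^2\le a^2+b^2\le C(\gamma,\theta)\sigma^2R/n$. This has the order \eqref{rate}, so both estimators are minimax rate optimal.
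\end{remark}

\section{Discussion}\label{sec:disc}

The proof explains two features of the result of \cite{LZY}.
\begin{itemize}
\item The form of the penalty comes from the blocks. The leading noise block of a group is paired with the $\ell_2$ norm of that group, which produces the factor $\sqrt{s_0}$. Each block also bounds the next $s_0$ noise entries, which is why each weight is repeated $s_0$ times in the $\ell_1$ part.
\item No upper bound on correlations between groups is needed. The mean of the sum in \eqref{sum} depends only on the laws of the individual vectors $\phi_S$.
\end{itemize}
We have not revisited the results of \cite{LZY} that verify Conditions \ref{sgn} and \ref{re} for random designs. As in that paper, the tuning uses $\sigma$ and $s_0$.

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma \ref{key}}
\begin{proof}
Put $c=\sqrt{8/3}$. List the sets of $\cS$ in decreasing order of $\|\phi_S\|_2$, breaking ties arbitrarily, and let $r(S)$ be the position of $S$. At least $r(S)$ terms in \eqref{sum} are as large as the term of $S$. Taking logarithms,
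\begin{equation}\label{rank}
\|\phi_S\|_2^2\le c^2\sigma^2\Big(s_0\log\frac{2ed}{s_0}+\log\frac{2m}{r(S)}\Big)\le c^2s_0\lambda_{r(S)}^2 .
\end{equation}
The last step also holds when $r(S)>m$, where $\lambda_{r(S)}=\lambda_m$.

In each group, order the coordinates by decreasing $|\phi_i|$ and cut them into consecutive blocks of size $s_0$, the last one possibly shorter. Let $B_j$ be the first block of $G_j$, and let $I=[p]\setminus\bigcup_jB_j$. For $i\in I$, let $P_i$ be the block just before the one containing $i$. All the sets $B_j$ and $P_i$ belong to $\cS$, and $|\phi_i|\le\|\phi_{P_i}\|_2/\sqrt{s_0}$. By the Cauchy--Schwarz inequality and \eqref{rank},
\begin{align*}
|\phi^Tu|&\le\sum_{i\in I}|\phi_i||u_i|+\sum_{j=1}^m\|\phi_{B_j}\|_2\|u_{G_j}\|_2\\
&\le c\Big(\sum_{i\in I}\lambda_{r(P_i)}|u_i|+\sqrt{s_0}\sum_{j=1}^m\lambda_{r(B_j)}\|u_{G_j}\|_2\Big).
\end{align*}
Each rank occurs at most $s_0$ times in the first sum, so its $k$-th largest coefficient is at most $\lambda_{\lceil k/s_0\rceil}$. Each rank occurs at most once in the second sum, so its $k$-th largest coefficient is at most $\lambda_k$. By the rearrangement inequality, the bracket is at most $\|u\|_\lambda$.
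\end{proof}

\subsection{Proof of Theorem \ref{noise}}
We use the Gaussian isoperimetric inequality \cite{borell,ST} in the following form; see also \cite[Section 1.1]{LT}. If $\xi\sim\mathcal N(0,\sigma^2I_n)$ and $K\subseteq\R^n$ is closed with $\Pb(\xi\in K)\ge1/2$, then the Euclidean distance from $\xi$ to $K$ satisfies
\begin{equation}\label{iso}
\Pb\{\operatorname{dist}(\xi,K)>\sigma t\}\le\tfrac12e^{-t^2/2}\qquad(t\ge0).
\end{equation}

\begin{proof}
Let $\phi=X^T\xi/\sqrt n$ and $S\in\cS$. By Condition \ref{sgn}, $\|\phi_S\|_2^2/\sigma^2$ has the law of $\sum_{k=1}^{s_0}\kappa_kZ_k^2$, with $\kappa_k\in[0,1]$ and independent standard normal $Z_k$. As $\E\exp(3Z_k^2/8)=2$, the left side of \eqref{sum} has mean at most $2^{s_0}|\cS|\le m(2ed/s_0)^{s_0}$. By Markov's inequality, \eqref{sum} holds with probability at least $1/2$. Lemma \ref{key} then gives $\Pb(\xi\in K)\ge1/2$ for the closed set
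\[
K=\big\{z\in\R^n:\ |z^TXu|/n\le\sqrt{8/3}\,N(u)\text{ for all }u\big\}.
\]
This is the first claim. By \eqref{iso}, with probability at least $1-\delta_0/2$ we can write $\xi=z+\eta$ with $z\in K$ and $\|\eta\|_2\le\sigma\sqrt{2\log(1/\delta_0)}$. Since $\eta^TXu/n\le\|\eta\|_2\|Xu\|_n/\sqrt n$, we obtain \eqref{event}.
\end{proof}

\section{Proofs of the upper bounds}

\subsection{Proof of Lemma \ref{split}}
\begin{proof}
Each of the two sums in \eqref{norm} has the form $F(u)=\sum_ia_iu_{(i)}$ with non-increasing $a_i$. Here $u$ is divided into pieces $u^1,u^2,\dots$ (coordinates or groups), and $u_{(i)}$ is the $i$-th largest of their Euclidean norms. The vector $\beta$ has at most $q$ nonzero pieces, with $q=ss_0$ or $q=s$ respectively. In both cases $\sum_{i\le q}a_i^2=\Lambda_w^2$. The Cauchy--Schwarz inequality gives
\[
F(u)\le\Lambda_w\|u\|_2+\sum_{i>q}a_iu_{(i)} .
\]
Now number the pieces so that $\|\beta^i\|_2$ is non-increasing, and so that $\|u^i\|_2$ is non-increasing over $i>q$. For $i>q$ we have $\beta^i=0$. We also have $\|u^i\|_2\ge u_{(i)}$, since only earlier pieces can be larger. By the rearrangement and triangle inequalities,
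\begin{align*}
F(\beta+u)\ge\sum_ia_i\|\beta^i+u^i\|_2
&\ge F(\beta)-\sum_{i\le q}a_i\|u^i\|_2+\sum_{i>q}a_iu_{(i)}\\
&\ge F(\beta)-\Lambda_w\|u\|_2+\sum_{i>q}a_iu_{(i)} .
\end{align*}
Adding the bounds for the two sums proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
This is the deterministic argument of \cite{BLT}, also used in \cite{LZY}, written once for all weights.

\begin{proof}
We work on the event \eqref{event}. Put
\[
u=\hat\beta-\beta^*,\quad x=\|Xu\|_n,\quad H=H_w(u),\quad T=T_w(u),\quad g=\mu\sigma\sqrt{\log(1/\delta_0)} .
\]
By optimality, $X^T(y-X\hat\beta)/n=X^T(\xi-Xu)/n$ is a subgradient of $\|\cdot\|_w$ at $\hat\beta$. Together with Lemma \ref{split}, this gives
\begin{equation}\label{basic}
x^2-\frac1n\xi^TXu\le\|\beta^*\|_w-\|\hat\beta\|_w\le H-T .
\end{equation}
The assumption on $w$ gives $\mu\Lambda_\lambda=\rho\sqrt{ss_0}\,\mu\lambda_s\le\rho\Lambda_w$ and $\mu T_\lambda(u)\le T$. So Lemma \ref{split}, applied to $\lambda$, yields
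\begin{equation}\label{compare}
N(u)=\frac\gamma A\,\mu\|u\|_\lambda\le\frac\gamma A\,\rho\,(H+T).
\end{equation}
The last term of \eqref{event} equals $\sqrt2\,\gamma gx/A$. By \eqref{rho}, $\sqrt{8/3}\,\rho+\sqrt2\le7\sqrt2/3\le A$. Hence \eqref{event}, \eqref{basic} and \eqref{compare} give
\begin{equation}\label{master}
x^2\le\gamma\max\{H+T,\,gx\}+H-T .
\end{equation}

\emph{Case 1: $gx\le H+T$.} Then $0\le x^2\le(1+\gamma)H-(1-\gamma)T$. Therefore
\[
\|u\|_w\le H+T\le\Big(2+\frac{2(1+\gamma)}{1-\gamma}\Big)\Lambda_w\|u\|_2 .
\]
Condition \ref{re} applies to $u$ and gives $\theta^2\|u\|_2^2\le x^2\le2(1+\gamma)\Lambda_w\|u\|_2$. Thus $\|u\|_2\le2(1+\gamma)\Lambda_w/\theta^2$.

\emph{Case 2: $gx>H+T$.} Then \eqref{master} gives $x^2\le(1+\gamma)gx$. Therefore $2\Lambda_w\|u\|_2=H\le gx\le(1+\gamma)g^2$, which is the second term of the maximum.
\end{proof}

\subsection{Proof of Theorems \ref{lasso} and \ref{slope}}
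\begin{proof}
Take $A=4+\sqrt2$, so that $\lambda^{\#}=\mu\lambda_s$ and $\mu^2\sigma^2=ss_0(\lambda^{\#})^2/R$. The Lasso weights $w_j=\mu\lambda_s$ and the Slope weights $w_j=\mu\lambda_j$ both satisfy $w_j\ge\mu\lambda_{j\vee s}$. They have $\Lambda_w=\sqrt{ss_0}\,\lambda^{\#}$ and $\Lambda_w=\rho\sqrt{ss_0}\,\lambda^{\#}$ respectively. Since $\rho\ge1$, Theorem \ref{general} gives both displayed bounds.

For the last claim of Theorem \ref{slope}, apply Theorem \ref{general} with $(0.61A,\,0.61\gamma)$ in place of $(A,\gamma)$. This is allowed because $0.61A\ge7\sqrt2/3$. It leaves $\mu$ unchanged and shrinks the cone, so $\theta$ does not decrease. Finally, $(1+0.61\gamma)\cdot2/\sqrt3\le1+\gamma$ when $\gamma\ge0.53$.
\end{proof}

\section{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $C_1,\dots,C_q$ be disjoint subsets of $[p]$, each of size $M\ge1$, and let $\tau^2=\sigma^2\log(2M)/(2n\vartheta^2)$. Draw $\beta^*=v_1+\dots+v_q$, where the $v_k$ are independent and $v_k$ is uniform on $V_k=\{\pm\tau e_i:i\in C_k\}$. Here $e_i$ is the $i$-th coordinate vector.

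Fix an estimator $\hat\beta$ and an index $k$, and condition on all $v_l$ with $l\ne k$. Let $\Pb_0$ be the law of $y$ when $v_k$ is replaced by $0$. For $v\in V_k$, let $L_v$ be the density with respect to $\Pb_0$ of the law of $y$ when $v_k=v$. Then $\E_0L_v^2=\exp(\|Xv\|_2^2/\sigma^2)\le(2M)^{1/2}$. Let $\hat v$ be a point of $V_k$ nearest to $\hat\beta$ on the coordinates in $C_k$. We have
\[
\Pb(\hat v=v_k)=\frac{\E_0L_{\hat v}}{2M}\le\frac1{2M}\Big(\sum_{v\in V_k}\E_0L_v^2\Big)^{1/2}\le(2M)^{-1/4}\le2^{-1/4}.
\]
Distinct points of $V_k$ are at least $\sqrt2\,\tau$ apart. So $\hat v\ne v_k$ implies $\|(\hat\beta-\beta^*)_{C_k}\|_2^2\ge\tau^2/2$. Removing the conditioning and summing over $k$,
\begin{equation}\label{bayes}
\E\|\hat\beta-\beta^*\|_2^2\ge(1-2^{-1/4})\frac{q\tau^2}{2}\ge\frac{\sigma^2}{64\,n\vartheta^2}\,q\log(2eM).
\end{equation}
The last step uses $1-2^{-1/4}\ge0.159$ and $\log(2M)\ge0.4\log(2eM)$.

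We apply \eqref{bayes} twice. First take any $q=s$ disjoint sets of size $M=\lfloor m/s\rfloor$, so that $2M\ge m/s$. Then take $s_0$ disjoint sets of size $M=\lfloor d/s_0\rfloor$ in each of $G_1,\dots,G_s$, so that $q=ss_0$ and $2M\ge d/s_0$. Both priors are supported on $\DS$. The minimax risk is therefore at least the average of the two resulting bounds, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{simon} N. Simon, J. Friedman, T. Hastie and R. Tibshirani. A sparse-group lasso. \emph{Journal of Computational and Graphical Statistics}, 22(2):231--245, 2013.

\bibitem{bogdan} M. Bogdan, E. van den Berg, C. Sabatti, W. Su and E. J. Cand\`es. SLOPE---adaptive variable selection via convex optimization. \emph{The Annals of Applied Statistics}, 9(3):1103--1140, 2015.

\bibitem{feser} F. Feser and M. Evangelou. Sparse-group SLOPE: adaptive bi-level selection with FDR-control. arXiv:2305.09467, 2023.

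\bibitem{LZY} Z. Li, Y. Zhang and J. Yin. Sharp minimax optimality of LASSO and SLOPE under double sparsity assumption. arXiv:2308.09548, 2023.

\bibitem{cai} T. T. Cai, A. R. Zhang and Y. Zhou. Sparse group Lasso: optimal sample complexity, convergence rate, and statistical inference. \emph{IEEE Transactions on Information Theory}, 68(9):5975--6002, 2022.

\bibitem{zhang} Y. Zhang, Z. Li, S. Liu and J. Yin. A minimax optimal approach to high-dimensional double sparse linear regression. arXiv:2305.04182, 2023.

\bibitem{BLT} P. C. Bellec, G. Lecu\'e and A. B. Tsybakov. Slope meets Lasso: improved oracle bounds and optimality. \emph{The Annals of Statistics}, 46(6B):3603--3642, 2018.

\bibitem{CRT} E. J. Cand\`es, J. Romberg and T. Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Communications on Pure and Applied Mathematics}, 59(8):1207--1223, 2006.

\bibitem{rao} N. Rao, R. Nowak, C. Cox and T. Rogers. Classification with sparse overlapping groups. arXiv:1402.4512, 2014.

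\bibitem{johnstone} I. M. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book manuscript, Stanford University.

\bibitem{su} W. Su and E. J. Cand\`es. SLOPE is adaptive to unknown sparsity and asymptotically minimax. \emph{The Annals of Statistics}, 44(3):1038--1068, 2016.

\bibitem{borell} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Inventiones Mathematicae}, 30:207--216, 1975.

\bibitem{ST} V. N. Sudakov and B. S. Tsirel'son. Extremal properties of half-spaces for spherically invariant measures. \emph{Journal of Soviet Mathematics}, 9:9--18, 1978.

\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces: Isoperimetry and Processes}. Springer, 1991.

\end{thebibliography}

\end{document}
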